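\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Haus}{\mathcal H^{n-1}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{Convolution with the external angles of a convex polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberlin \cite{Ob00} proved that convolution with the affine surface measure of a hypersurface in $\R^n$ is of restricted weak type $(\frac{n+1}{n},n+1)$, provided that certain maps attached to the hypersurface have bounded multiplicity. Convexity does not imply this hypothesis, and it is natural to ask for a bound valid for all convex bodies. Such a bound would imply a discrete inequality for polytopes, in which every vertex is weighted by the power $\frac1{n+1}$ of its external angle.

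We prove the discrete inequality in every dimension, in strong form and with constant at most $\sqrt{2\pi n}$. It follows from a weighted incidence theorem for points and arbitrary convex sets, whose order is sharp for all cardinalities when $n\ge3$. We do not settle the continuous problem, for which we obtain the estimate only for smoothed, well separated pieces of the measure.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Li} and \cite{St} it was shown that convolution with the surface measure of the Euclidean sphere maps $L^{\frac{n+1}{n}}(\R^n)$ into $L^{n+1}(\R^n)$. Throughout, $n\ge2$ and
$$
p=\frac{n+1}{n},
$$
so that $p$ and $n+1$ are conjugate exponents.

For a general convex body $K\subset\R^n$, surface measure has to be damped where $\partial K$ is flat. The natural substitute is the \emph{affine surface measure}
$$
d\mu_K=\mathsf k_K^{\frac1{n+1}}\,d\Haus|_{\partial K},
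$$
where $\mathsf k_K$ is the Gauss curvature, which exists almost everywhere (see \cite{Sch}). On the graph of a smooth convex function $\psi$ it equals $(\det D^2\psi(x))^{1/(n+1)}dx$. With this choice, the norm of $f\mapsto\mu_K*f$ from $L^p$ to $L^{n+1}$ does not change under affine transformations of $K$.

Oberlin \cite{Ob00} obtained the restricted weak type estimate at these exponents under a bounded multiplicity hypothesis. We refer to \cite{Ob99} for plane curves, and to \cite{Gr13}, \cite{Gr21} for uniform strong type estimates under hypotheses of a similar or of an algebraic nature. Assumptions of this kind limit the number of points in which several translates of the hypersurface can meet. For $n\ge3$ convexity gives no such limit, which leads to the following question.

\begin{problem}\label{problem1}
Is there a constant $C_n$ such that
\begin{equation}\label{ineq:cont}
\|\mu_K*f\|_{L^{n+1}(\R^n)}\le C_n\|f\|_{L^p(\R^n)}
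\end{equation}
for every convex body $K\subset\R^n$ and every $f\in L^p(\R^n)$?
\end{problem}

The same obstacle is familiar in incidence geometry. Two translates of a strictly convex plane curve meet at most twice, and the Szemer\'edi--Trotter theorem \cite{ST} extends to such translates (see \cite{Sz}). In $\R^3$ there are arbitrarily large sets $A,B$ for which all the sums $a+b$ are vertices of a single polytope (see Example \ref{ex:translation}). Hence there is no nontrivial incidence bound in terms of $\#A$ and $\#B$ alone.

Problem \ref{problem1} indicates how the incidences should be weighted. For a convex set $K$ and $x\in K$, let
$$
N_K(x)=\{u\in\R^n:\langle u,y-x\rangle\le0\text{ for all }y\in K\}
$$
be the normal cone, and put $N_K(x)=\emptyset$ if $x\notin K$. The \emph{external angle} of $K$ at $x$ is
$$
\gamma_K(x)=\sigma\big(N_K(x)\cap S^{n-1}\big),
$$
where $\sigma$ is the uniform probability measure on the sphere. If $P$ is a polytope, of any dimension, then $\gamma_P$ vanishes off the vertices and its values add up to $1$. By rounding the vertices of $P$, we show in Proposition \ref{prop:necessary} that a positive answer to Problem \ref{problem1} requires a positive answer to the next question.

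\begin{problem}\label{problem2}
For a polytope $P\subset\R^n$ and a finitely supported $f:\R^n\to\R$, let
$$
T_Pf(x)=\sum_{v}\gamma_P(v)^{\frac1{n+1}}f(x-v).
$$
Is $T_P$ bounded from $\ell^p$ to $\ell^{n+1}$, with a constant depending only on $n$?
\end{problem}

Here the $\ell^q$ norms refer to counting measure on $\R^n$. If $P$ has $N$ vertices with equal angles, Young's inequality gives only the bound $N^{1/(n+1)}$.

Our main result solves Problem \ref{problem2}. Let $\kappa_n$ be the volume of the Euclidean unit ball $B_2^n$, and set
$$
c_n=\left(\frac{n\kappa_n}{\kappa_{n-1}}\right)^{\frac n{n+1}}.
$$
Since $\kappa_n/\kappa_{n-1}=\int_{-\pi/2}^{\pi/2}\cos^nt\,dt\le\int_\R e^{-nt^2/2}dt$, we have $c_n\le\sqrt{2\pi n}$.

\begin{thm}\label{thm:polytope}
For every polytope $P\subset\R^n$ and all finitely supported functions $f,g:\R^n\to[0,+\infty)$,
\begin{equation}\label{ineq:disc}
\sum_{a,b}\gamma_P(a+b)^{\frac1{n+1}}f(a)g(b)\le c_n\|f\|_{\ell^p}\|g\|_{\ell^p}.
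\end{equation}
Equivalently, $\|T_P\|_{\ell^p\to\ell^{n+1}}\le c_n$. Moreover, for $1\le r,s\le\infty$, the operators $T_P$ are uniformly bounded from $\ell^r$ to $\ell^s$ if and only if $r\le p$ and $s\ge n+1$.
\end{thm}

In particular, for finite sets $A,B\subset\R^n$ and $\theta>0$,
$$
\#\{(a,b)\in A\times B:\gamma_P(a+b)\ge\theta\}\le c_n\,\theta^{-\frac1{n+1}}(\#A\,\#B)^{\frac n{n+1}}.
$$
For special arithmetic sets, such as the integer points of a paraboloid, more precise $\ell^p$-improving inequalities are available by Fourier analysis (see \cite{DDL}). In Theorem \ref{thm:polytope} the vertices need not lie on a lattice or on an algebraic hypersurface of bounded degree, and they need not be separated.

The proof uses only one property of translates: two of them share almost no outer normals at a common point. Accordingly, we obtain a more general statement.

\begin{thm}\label{thm:family}
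Let $A\subset\R^n$ be finite and let $(K_b)_{b\in B}$ be a finite family of convex subsets of $\R^n$. For $a\in A$ and $b\in B$ let $\Omega_{ab}\subset N_{K_b}(a)\cap S^{n-1}$ be a Borel set, and assume that
\begin{equation}\label{eq:disjoint}
\sigma(\Omega_{ab}\cap\Omega_{ab'})=0\qquad\text{whenever }b\ne b'.
\end{equation}
Then, for all $f:A\to[0,+\infty)$ and $g:B\to[0,+\infty)$,
$$
\sum_{a\in A}\sum_{b\in B}\sigma(\Omega_{ab})^{\frac1{n+1}}f(a)g(b)\le c_n\|f\|_{\ell^p}\|g\|_{\ell^p}.
$$
\end{thm}

We attach to each point of $A$ a weight that depends on a direction, is large for most directions, and has a bounded sum along the boundary of every convex set. This scheme goes back to Guth's proof of the endpoint multilinear Kakeya inequality \cite{Gu}, where the weights come from polynomials. Gressman \cite{Gr21} used inequalities of that type to prove $L^p$-improving estimates. Weights defined by optimal transport were recently used for Kakeya--Brascamp--Lieb inequalities by He and Jian \cite{HJ}, who adapt an argument of Serre \cite{Se}, and independently by Brazitikos and Carbery \cite{BC}. Their weights are restricted Hessian determinants of a convex potential. Ours are the areas of the projections of the cells of a discrete transport, and we estimate them by Petty's projection inequality \cite{Pe}.

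We have not been able to solve Problem \ref{problem1}. What the method gives in the continuous setting is the following result, in which $\beta_\delta$ denotes the uniform probability density on the open ball of radius $\delta/4$ about the origin.

\begin{thm}\label{thm:separated}
Let $K\subset\R^n$ be a convex body, $\delta>0$ and $v_1,\dots,v_N\in\R^n$. For each $i$ let $E_i\subset\partial K\cap(v_i+\frac\delta4B_2^n)$ be a non-empty compact set. Assume that every outer unit normal $u$ of $K$ at a point of $E_i$ satisfies
\begin{equation}\label{eq:separation}
\langle u,v_i-v_j\rangle\ge\delta\qquad\text{for all }j\ne i.
\end{equation}
Then, with $E=\bigcup_iE_i$,
$$
\|\beta_\delta*(\mu_K|_E)*f\|_{L^{n+1}(\R^n)}\le16\,n\,c_n\|f\|_{L^p(\R^n)}.
$$
\end{thm}

Section \ref{sec:diagrams} contains the construction of the cells and the two estimates for their projections. Theorems \ref{thm:polytope} and \ref{thm:family} are proved in Section \ref{sec:incidences}, together with their sharpness. Section \ref{sec:affine} relates the two problems and gives the proof of Theorem \ref{thm:separated}. We close in Section \ref{sec:application} with an application to convex graphs in an arrangement of hyperplanes.

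\section{Power diagrams and their projections}\label{sec:diagrams}

We write $|\cdot|$ for Lebesgue measure of the appropriate dimension, and also for the Euclidean norm of a vector. For $u\in S^{n-1}$, the orthogonal projection onto $u^\perp$ is denoted by $\pi_u$.

The first lemma is the existence of a power diagram with cells of prescribed volumes \cite{AHA}, which is also a special case of Brenier's theorem \cite{Br}. We include the short proof.

\begin{lemma}\label{lem:cells}
Let $A\subset\R^n$ be finite and let $m_a>0$, $a\in A$, satisfy $\sum_am_a=1$. There are open convex sets $Z_a\subset B_2^n$ such that $|Z_a|=\kappa_nm_a$ and
\begin{equation}\label{eq:monotone}
\langle z-z',a-a'\rangle>0\qquad\text{for }z\in Z_a,\ z'\in Z_{a'},\ a\ne a'.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R^A$ define
$$
F(t)=\frac1{\kappa_n}\int_{B_2^n}\max_{a\in A}\big(\langle a,z\rangle-t_a\big)\,dz+\sum_{a\in A}m_at_a
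$$
and
$$
Z_a(t)=\{z:|z|<1,\ \langle a,z\rangle-t_a>\langle a',z\rangle-t_{a'}\text{ for all }a'\ne a\}.
$$
For fixed $t$, the maximum is attained at a single $a$ unless $z$ lies in one of finitely many hyperplanes. Dominated convergence therefore gives
$$
\frac{\partial F}{\partial t_a}(t)=m_a-\frac{|Z_a(t)|}{\kappa_n}.
$$
The function $F$ is continuous and does not change when the same constant is added to all the $t_a$. If $\min_at_a=0$, then $F(t)\ge-\max_a|a|+\sum_am_at_a$. Thus $F$ has a global minimum $t^*$, and the sets $Z_a=Z_a(t^*)$ have the required volumes. Finally, if $z\in Z_a$ and $z'\in Z_{a'}$, then $\langle a-a',z\rangle>t^*_a-t^*_{a'}>\langle a-a',z'\rangle$.
\end{proof}

Convexity enters through the next lemma. Note that the cells are fixed before $K$ is chosen, and that no regularity of $K$ is needed.

\begin{lemma}\label{lem:shadows}
Let $(Z_a)_{a\in A}$ be as in Lemma \ref{lem:cells}. Let $K\subset\R^n$ be convex, let $A'\subset A\cap K$, and let $u_a\in N_K(a)\cap S^{n-1}$ for every $a\in A'$. Then
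$$
\sum_{a\in A'}|\pi_{u_a}Z_a|\le n\kappa_n.
$$
\end{lemma}

\begin{proof}
Consider the open sets $W_a=\{z+su_a:z\in Z_a,\ s\ge0\}$, $a\in A'$. We claim that they are pairwise disjoint. Let $a\ne a'$. Since both points belong to $K$, we have $\langle u_a,a-a'\rangle\ge0$ and $\langle u_{a'},a-a'\rangle\le0$. Hence, by \eqref{eq:monotone},
$$
\langle(z+su_a)-(z'+s'u_{a'}),a-a'\rangle\ge\langle z-z',a-a'\rangle>0
$$
for all $z\in Z_a$, $z'\in Z_{a'}$ and $s,s'\ge0$. This proves the claim.

Every ray starting in $Z_a$ meets $S^{n-1}$, so $\pi_{u_a}(W_a\cap S^{n-1})=\pi_{u_a}Z_a$. As orthogonal projections do not increase $\Haus$,
\[
\sum_{a\in A'}|\pi_{u_a}Z_a|\le\sum_{a\in A'}\Haus(W_a\cap S^{n-1})\le\Haus(S^{n-1})=n\kappa_n.\qedhere
\]
\end{proof}

In the other direction, a convex set of given volume cannot have small projections in many directions. This is Petty's projection inequality (\cite{Pe}, see also \cite{Sch}), which we state in polar coordinates.

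\begin{thm}[Petty]\label{thm:petty}
For every non-empty bounded open convex set $Z\subset\R^n$,
$$
\int_{S^{n-1}}|\pi_uZ|^{-n}\,d\sigma(u)\le\kappa_{n-1}^{-n}\left(\frac{|Z|}{\kappa_n}\right)^{1-n}.
$$
\end{thm}

\section{Incidences between points and convex sets}\label{sec:incidences}

We begin with the general statement.

\begin{proof}[Proof of Theorem \ref{thm:family}]
After deleting the points where $f$ vanishes and normalizing, we may assume that $f>0$ and $\|f\|_{\ell^p}=1$. Apply Lemma \ref{lem:cells} with $m_a=f(a)^p$. For $b\in B$ let $A_b=\{a\in A:\Omega_{ab}\ne\emptyset\}$, and for $a\in A_b$ put
$$
w_{ab}=\sup_{u\in\Omega_{ab}}|\pi_uZ_a|\in(0,+\infty).
$$
The normals in Lemma \ref{lem:shadows} can be chosen independently of each other, so
\begin{equation}\label{eq:rows}
\sum_{a\in A_b}w_{ab}\le n\kappa_n\qquad\text{for every }b\in B.
\end{equation}
On the other hand, \eqref{eq:disjoint} and Theorem \ref{thm:petty} give, for every $a\in A$,
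\begin{equation}\label{eq:columns}
\sum_{b:\,a\in A_b}\frac{\sigma(\Omega_{ab})}{w_{ab}^n}
\le\sum_{b\in B}\int_{\Omega_{ab}}|\pi_uZ_a|^{-n}\,d\sigma(u)
\le\kappa_{n-1}^{-n}\,m_a^{1-n}.
\end{equation}

Let $h(b)=\sum_{a\in A_b}\sigma(\Omega_{ab})^{1/(n+1)}f(a)$. Using H\"older's inequality, \eqref{eq:rows} and the identity $f(a)^{n+1}=m_a^n$, we get
$$
h(b)^{n+1}\le\Big(\sum_{a\in A_b}w_{ab}\Big)^n\sum_{a\in A_b}f(a)^{n+1}\frac{\sigma(\Omega_{ab})}{w_{ab}^n}
\le(n\kappa_n)^n\sum_{a\in A_b}m_a^n\frac{\sigma(\Omega_{ab})}{w_{ab}^n}.
$$
Summing over $b$ and applying \eqref{eq:columns},
$$
\sum_{b\in B}h(b)^{n+1}\le\left(\frac{n\kappa_n}{\kappa_{n-1}}\right)^n\sum_{a\in A}m_a=c_n^{n+1}.
$$
A last application of H\"older's inequality yields $\sum_bh(b)g(b)\le c_n\|g\|_{\ell^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Let $A$ and $B$ be the supports of $f$ and $g$. Put $K_b=P-b$ and
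$$
\Omega_{ab}=N_{K_b}(a)\cap S^{n-1}=N_P(a+b)\cap S^{n-1}.
$$
If $u\in\Omega_{ab}\cap\Omega_{ab'}$, then both $a+b$ and $a+b'$ maximize $\langle u,\cdot\rangle$ on $P$, and so $u$ is orthogonal to $b-b'$. Thus \eqref{eq:disjoint} holds, and \eqref{ineq:disc} follows from Theorem \ref{thm:family}. The left-hand side of \eqref{ineq:disc} equals $\sum_bg(b)\,T_P\tilde f(b)$, where $\tilde f(x)=f(-x)$. By duality and the positivity of the kernel, \eqref{ineq:disc} is equivalent to the stated bound for $T_P$.

Uniform boundedness for $r\le p$ and $s\ge n+1$ now follows from the inclusions between the spaces $\ell^q$. Conversely, let $P$ be a regular $N$-gon in a plane of $\R^n$. Its external angles are all $1/N$, so the kernel of $T_P$ has $\ell^q$ norm $N^{\frac1q-\frac1{n+1}}$. Testing $T_P$ and its adjoint on a point mass, and writing $r'$ for the exponent conjugate to $r$, we obtain
$$
\|T_P\|_{\ell^r\to\ell^s}\ge\max\big\{N^{\frac1s-\frac1{n+1}},\,N^{\frac1{r'}-\frac1{n+1}}\big\}.
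$$
This is bounded in $N$ only if $s\ge n+1$ and $r'\ge n+1$.
\end{proof}

For $n\ge3$, point masses are far from being the only functions for which \eqref{ineq:disc} has the right order.

\begin{example}\label{ex:translation}
Let $n\ge3$ and let $M,N\ge1$ be integers. In $\R^3\subset\R^n$ consider
$$
A=\Big\{\Big(\tfrac iM,0,\tfrac{i^2}{2M^2}\Big):0\le i<M\Big\},\qquad
B=\Big\{\Big(0,\tfrac jN,\tfrac{j^2}{2N^2}\Big):0\le j<N\Big\},
$$
with $i,j$ integers, and let $P=\conv(A+B)$. The points of $A+B$ have the form $v=(s,t,\frac{s^2+t^2}2)$, and
$$
\langle(x,y,-1),v\rangle=\tfrac12\big(x^2+y^2-(x-s)^2-(y-t)^2\big).
$$
Therefore $(x,y,-1)\in N_P(v)$ whenever $(x,y)$ lies in the rectangle $R$ given by $|x-s|\le\frac1{2M}$ and $|y-t|\le\frac1{2N}$. We have $R\subset[-1,1]^2$, and external angles do not depend on the dimension of the ambient space. Hence
$$
\gamma_P(v)\ge\frac1{4\pi}\int_R\frac{dx\,dy}{(1+x^2+y^2)^{3/2}}\ge\frac1{66MN}.
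$$
So all the $MN$ sums are vertices of $P$, and
$$
\sum_{a\in A}\sum_{b\in B}\gamma_P(a+b)^{\frac1{n+1}}\ge66^{-\frac1{n+1}}(\#A\,\#B)^{\frac n{n+1}}.
$$
Thus \eqref{ineq:disc} is sharp, up to a factor $O(\sqrt n)$, for characteristic functions of sets of any two prescribed cardinalities.
\end{example}

\section{From external angles to affine surface measure}\label{sec:affine}

The measure $\mu_P$ of a polytope is zero. Nevertheless, the weights $\gamma_P(v)^{1/(n+1)}$ appear when the vertices are rounded at a small scale. The next proposition makes this precise; it does not use the results above.

\begin{propo}\label{prop:necessary}
If \eqref{ineq:cont} holds with a constant $C_n$ for all convex bodies in $\R^n$, then \eqref{ineq:disc} holds with $c_n$ replaced by $C_n$ times a constant depending only on $n$.
\end{propo}

\begin{proof}
In this proof $c$ denotes positive constants depending only on $n$. Let $v$ be a vertex of $P$. The radial projection from the boundary of $[-1,1]^n$ onto $S^{n-1}$ is $1$-Lipschitz, so $N_P(v)$ meets some facet of this cube in a convex set of area at least $c\gamma_P(v)$. In orthonormal coordinates depending on $v$, we may take the facet to be $[-1,1]^{n-1}\times\{-1\}$. By John's theorem \cite{J}, there are $y_0\in\R^{n-1}$ and a positive definite matrix $M$, with $\det M\ge c\gamma_P(v)$, such that
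$$
D_v=(y_0+MB_2^{n-1})\times\{-1\}
$$
lies in the facet and in the interior of $N_P(v)$. For $\varepsilon>0$ let
$$
\psi(x)=\langle y_0,x\rangle+\frac{\langle Mx,x\rangle}{2\varepsilon},\qquad
S_v=v+\{(x,\psi(x)):|x|\le\varepsilon\}.
$$
Then $S_v\subset v+\sqrt n\,\varepsilon B_2^n$. Moreover, the vector $(\nabla\psi(x),-1)$ belongs to $D_v$ and is an outer normal of $\conv S_v$ at $v+(x,\psi(x))$.

By compactness, $\langle u,v-v'\rangle$ has a positive lower bound for $u\in D_v$ and vertices $v'\ne v$. For small $\varepsilon$, the same vectors are therefore outer normals of the convex body $K=\conv\bigcup_vS_v$. Hence each $S_v$ is a piece of $\partial K$, and
$$
\mu_K(S_v)=\kappa_{n-1}(\det M)^{\frac1{n+1}}\varepsilon^{\frac{n(n-1)}{n+1}}
\ge c\,\gamma_P(v)^{\frac1{n+1}}\varepsilon^{\frac{n(n-1)}{n+1}}.
$$

Given finitely supported $f,g\ge0$, define
$$
F=\sum_af(a)\chi_{a+\varepsilon B_2^n},\qquad G=\sum_bg(b)\chi_{b+(1+\sqrt n)\varepsilon B_2^n}.
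$$
We take $\varepsilon$ so small that the balls in each sum are disjoint, and so are the sets $S_v$. On $S_v$ we have $F*G\ge\kappa_n\varepsilon^n\sum_{a+b=v}f(a)g(b)$. By \eqref{ineq:cont} and duality,
$$
c\,\varepsilon^{\frac{2n^2}{n+1}}\sum_{a,b}\gamma_P(a+b)^{\frac1{n+1}}f(a)g(b)
\le\int F*G\,d\mu_K\le C_n\|F\|_{L^p}\|G\|_{L^p}.
$$
The product $\|F\|_{L^p}\|G\|_{L^p}$ is a dimensional multiple of $\varepsilon^{2n^2/(n+1)}\|f\|_{\ell^p}\|g\|_{\ell^p}$, so the powers of $\varepsilon$ cancel.
\end{proof}

To go back from polytopes to convex bodies, we average over the cosets of a lattice.

\begin{proof}[Proof of Theorem \ref{thm:separated}]
Let $\Omega_i\subset S^{n-1}$ be the compact set of outer unit normals of $K$ at points of $E_i$. The function $\mathsf k_K$ is the density of the absolutely continuous part of the Gauss curvature measure (see \cite{Sch}), so $\int_{E_i}\mathsf k_K\,d\Haus\le n\kappa_n\sigma(\Omega_i)$. Also, $E_i$ lies in the boundary of the convex set $K\cap(v_i+\frac\delta4B_2^n)$, so $\Haus(E_i)\le n\kappa_n(\delta/4)^{n-1}$ by monotonicity of surface area. H\"older's inequality gives
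$$
\mu_K(E_i)\le n\kappa_n\Big(\frac\delta4\Big)^{\frac{n(n-1)}{n+1}}\sigma(\Omega_i)^{\frac1{n+1}}.
$$
Let $U_i$ be the open ball with center $v_i$ and radius $\delta/2$. Since $\beta_\delta\le\kappa_n^{-1}(\delta/4)^{-n}$, the kernel $k=\beta_\delta*(\mu_K|_E)$ satisfies
\begin{equation}\label{eq:kernel}
k\le16\,n\,\delta^{-\frac{2n}{n+1}}\sum_{i=1}^N\sigma(\Omega_i)^{\frac1{n+1}}\chi_{U_i}.
\end{equation}

Put $\Lambda=\delta\Z^n$ and $Q=[0,\delta)^n$, and fix $x,y\in Q$. Each $U_i$ contains at most one point of $x+y+\Lambda$; call it $w_i$ when it exists. If there are no such points, then $k$ vanishes on this coset. Otherwise let $P$ be their convex hull. By \eqref{eq:separation}, $\langle u,w_i-w_j\rangle>0$ for $u\in\Omega_i$ and $j\ne i$. Thus the $w_i$ are distinct and $\sigma(\Omega_i)\le\gamma_P(w_i)$. In either case, \eqref{eq:kernel} and Theorem \ref{thm:polytope} show that, for non-negative $f,g\in C_c(\R^n)$,
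$$
\sum_{a\in x+\Lambda}\ \sum_{b\in y+\Lambda}k(a+b)f(a)g(b)
\le16\,n\,c_n\,\delta^{-\frac{2n}{n+1}}\|f\|_{\ell^p(x+\Lambda)}\|g\|_{\ell^p(y+\Lambda)}.
$$
Now integrate over $x,y\in Q$. By H\"older's inequality,
$$
\int_Q\|f\|_{\ell^p(x+\Lambda)}\,dx\le\delta^{\frac n{n+1}}\|f\|_{L^p},
$$
and the same holds for $g$. Therefore
$$
\int_{\R^n}\int_{\R^n}k(x+y)f(x)g(y)\,dx\,dy\le16\,n\,c_n\|f\|_{L^p}\|g\|_{L^p},
$$
and the theorem follows by duality and density.
\end{proof}

\begin{rmk}
Hypothesis \eqref{eq:separation} is a serious restriction. For $K=B_2^n$ it forces the sets $E_i$ to be at mutual distance at least $\sqrt\delta$, so $\mu_K(E)$ tends to $0$ with $\delta$. A solution of Problem \ref{problem1} would also have to handle pieces lying in a common cap of height $\delta$. After rounding to the lattice these need not be in convex position, and Lemma \ref{lem:shadows} no longer applies.
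\end{rmk}

\section{Application: convex graphs in an arrangement of hyperplanes}\label{sec:application}

Under the duality between points and affine functions, normal cones correspond to facets of convex graphs. Theorem \ref{thm:family} then limits the extent to which several non-overlapping convex graphs can be built from the same hyperplanes.

\begin{thm}\label{thm:graphs}
Let $D$ be the open unit ball of $\R^{n-1}$, let $\ell_1,\dots,\ell_M$ be distinct affine functions, and let $h_1,\dots,h_N:D\to\R$ be convex functions, any two of which agree only on a null set. Put $F_{ij}=\{x\in D:h_j(x)=\ell_i(x)\}$. Then
$$
\sum_{i=1}^M\sum_{j=1}^N\left(\frac{|F_{ij}|}{|D|}\right)^{\frac1{n+1}}\le2\sqrt{\pi n}\,(MN)^{\frac n{n+1}}.
$$
\end{thm}

\begin{proof}
Write $\ell_i(x)=\langle a_i,(x,1)\rangle$ with $a_i\in\R^n$. If a convex function on $D$ takes a negative value, then its zero set lies in the boundary of a convex set and is null. So $|F_{ij}|>0$ implies $\ell_i\le h_j$ on $D$.

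Let $K_j=\conv\{a_i:|F_{ij}|>0\}$. If $|F_{ij}|>0$, let $\Omega_{ij}$ be the radial projection of $F_{ij}\times\{1\}$ onto $S^{n-1}$; otherwise let $\Omega_{ij}=\emptyset$. By the previous paragraph $\Omega_{ij}\subset N_{K_j}(a_i)$, and \eqref{eq:disjoint} holds by the hypothesis on the $h_j$. Moreover,
$$
\sigma(\Omega_{ij})=\frac1{n\kappa_n}\int_{F_{ij}}\frac{dx}{(1+|x|^2)^{n/2}}
\ge2^{-\frac n2}\,\frac{\kappa_{n-1}}{n\kappa_n}\,\frac{|F_{ij}|}{|D|}.
$$
Theorem \ref{thm:family}, with $f=g=1$, bounds the sum in the statement by
\[
\Big(2^{\frac n2}\frac{n\kappa_n}{\kappa_{n-1}}\Big)^{\frac1{n+1}}c_n(MN)^{\frac n{n+1}}
\le\sqrt2\,\frac{n\kappa_n}{\kappa_{n-1}}(MN)^{\frac n{n+1}}
\le2\sqrt{\pi n}\,(MN)^{\frac n{n+1}}.\qedhere
\]
\end{proof}

For instance, suppose that for each $j$ there are $k$ indices $i$ with $|F_{ij}|\ge\theta|D|/k$, where $\theta>0$. Theorem \ref{thm:graphs} then gives
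$$
k\le(2\sqrt{\pi n})^{\frac{n+1}n}\,\frac{M}{(\theta N)^{1/n}},
$$
in place of the trivial bound $k\le M$.

\end{document}
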